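\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vext}{v_{\mathrm{ext}}}
\newcommand{\Exc}{E_{\mathrm{xc}}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
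\DeclareMathOperator{\res}{res}

\begin{document}

\title{Self-consistent phRPA-DFT: stability, dissociation of H$_2$, and nonexistence of the optimal potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In its self-consistent form, the particle-hole random phase approximation (phRPA) minimizes the total energy over all local Kohn-Sham potentials. We study whether this problem is well posed. For any number of electrons, we bound the phRPA correlation energy in terms of the kinetic energy and the density, with constants independent of the potential and of its spectral gap. Hence the infimum is finite and obeys stability of matter. For spin-restricted H$_2$, the infimum over inversion-symmetric potentials converges to twice that of the H atom as the bond is stretched. Nevertheless the problem is ill posed. Beyond a finite bond length, with or without inversion symmetry, no potential attains the infimum, the self-consistent equation has no solution of nearly minimal energy, and the Kohn-Sham gap closes along every minimizing sequence.
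\end{abstract}

\section{Introduction}

Kohn-Sham density functional theory (DFT) replaces the interacting electrons of a molecule by independent electrons in a local potential \cite{KS}. Once an approximate exchange-correlation energy is chosen, the potential is determined by minimizing the total energy, or by solving the associated self-consistent equation. An approximation defines a model only after this step. Before it, the energy depends on a potential that has to be supplied from elsewhere.

The particle-hole random phase approximation (phRPA) is one of the few approximations that break a covalent bond correctly without breaking the spin symmetry \cite{FNGB,MCY}. It is built from the linear response of the independent electrons, so it involves the whole spectrum of the one-body Hamiltonian. This makes the self-consistent step delicate. During a minimization nothing prevents the potential from becoming singular or the spectral gap from closing.

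In this paper we show that the phRPA energy stays under control in these limits, for every molecule. We also show that for stretched H$_2$ the minimization does close the gap, and that it does so at a finite bond length.

\subsection{Short review on self-consistent phRPA}

We use atomic units. For $N$ electrons and nuclei of charges $Z_a>0$ at $R_a$, $1\le a\le N_{\mathrm{nuc}}$, let
\[
H_N=\sum_{i=1}^N\Big(-\frac12\Delta_{r_i}+\vext(r_i)\Big)+\sum_{i<j}\frac1{|r_i-r_j|},\qquad \vext(r)=-\sum_a\frac{Z_a}{|r-R_a|}.
\]
We write $v_c$ for the convolution by $1/|r|$, and $D(n,n')=\langle n,v_cn'\rangle$, $D(n)=D(n,n)$. Hilbert spaces are real, and are complexified when needed.

Let $h=-\frac12\Delta+v$ act on $L^2(\R^3\times\Z_2)$, where $v(\cdot,s)\in L^2(\R^3)+L^\infty(\R^3)$ for each spin $s$, and let $\epsilon_1\le\epsilon_2\le\dots$ be its min-max values. We call $v$ \emph{admissible} if the gap
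\[
g(v)=\epsilon_{N+1}-\epsilon_N
\]
is positive. In this case we choose real orthonormal eigenfunctions $\phi_1,\dots,\phi_N$, and set
\[
\Phi=\phi_1\wedge\dots\wedge\phi_N,\qquad \rho(r)=\sum_{i,s}\phi_i(r,s)^2,\qquad T=\frac12\sum_i\|\nabla\phi_i\|^2 .
\]
Let $\widetilde\chi_0$ be the density response operator of $h$, recalled in \eqref{eq:chi0}, and put $\Pi(\omega)=-(v_c^{1/2})^*\widetilde\chi_0(\ii\omega)v_c^{1/2}\ge0$. The phRPA correlation energy and total electronic energy are
\begin{equation}\label{eq:Ec}
E_c(v)=\frac1{2\pi}\int_0^\infty\tr\big(\log(1+\Pi(\omega))-\Pi(\omega)\big)\dd\omega,\qquad \cE(v)=\langle\Phi,H_N\Phi\rangle+E_c(v).
\end{equation}
\emph{Self-consistent phRPA} is the minimization of $\cE(v)$ over admissible potentials. Its Euler-Lagrange equation, also known as the optimized effective potential equation, is
\begin{equation}\label{eq:sc}
v=\vext+v_c\rho+\frac{\delta \Exc}{\delta\rho}+\text{constant},
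\end{equation}
where $\Exc$ is the sum of the exact exchange energy and $E_c$.

The mathematical study of \eqref{eq:Ec} for molecules is due to Dupuy and Thicke \cite{DT}. They prove that $E_c(v)$ is finite when there is a gap, by an estimate that degenerates as the gap closes. They also prove that H$_2$ dissociates correctly when the potential is prescribed as a sum of two translates of a fixed atomic potential. They leave open the well-posedness of the self-consistent problem and the convergence of the fixed-point iteration for \eqref{eq:sc}. We know of no rigorous result on these questions, including whether $\inf_v\cE(v)$ is finite.

Equation \eqref{eq:sc} has been solved numerically for atoms \cite{HvB} and, in finite basis sets, along the dissociation curve of H$_2$ \cite{HRG,Caruso}. Hellgren, Rohr and Gross \cite{HRG} observe a peak of the potential at the bond midpoint, and note that at large distances their three-dimensional basis does not reach this point. Ismail-Beigi \cite{IB} finds that the energy is unbounded from below if nonlocal potentials are allowed. For local potentials a minimum has been expected, see the discussions in \cite{HvB,IB}. For the second-order correlation functional, an obstruction to solving \eqref{eq:sc} coming from continuum states is discussed in \cite{EJF}. It is unrelated to the one found here.

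Our nonexistence result is motivated by an observation of Fuchs, Niquet, Gonze and Burke \cite{FNGB}, made also for the Hubbard dimer in \cite{OT}. The phRPA energy of stretched H$_2$ contains a positive term of the order of the square root of the gap. The authors of \cite{FNGB} mention the possibility that self-consistency makes the gap decay faster. Finally, the description of dissociation limits by fractionally charged atoms appears for phRPA in \cite{MCY,HRG}, and was made rigorous for the local density approximation in \cite{BG}.

\subsection{Structure of the paper}

In Section~\ref{sec:stab} we prove that, for every $N$ and every admissible potential,
\[
0\ge E_c(v)\ge-C\Big(\sqrt{NT}+\int\rho^{5/4}\Big)
\]
with a universal constant. Stability of matter follows (Theorem~\ref{thm:stab}). In Section~\ref{sec:diss} we place two protons at $\pm R$ and find the dissociation limit of the self-consistent energy (Theorem~\ref{thm:diss}). In particular, for spin-independent even potentials,
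\[
\lim_{|R|\to\infty}\ \inf_v\cE_{\mathrm H_2}(v)=2\inf_v\cE_{\mathrm H}(v).
\]
In Section~\ref{sec:non} we prove that for all large $|R|$ the spin-restricted problem has no minimizer, and that \eqref{eq:sc} has no solution near the lowest energy (Theorem~\ref{thm:non}). This answers the well-posedness question of \cite{DT} in the negative.

\section{Stability of the phRPA energy}\label{sec:stab}

We first record three sum rules in which the potential does not appear. We then turn \eqref{eq:Ec} into a minimization problem to which they can be applied.

\subsection{The noninteracting response operator}

Let $Q$ be the projector onto $\{\phi_1,\dots,\phi_N\}^\perp$. On the particle-hole space $(\operatorname{Ran}Q)^N$, define
\[
L=\bigoplus_{i=1}^N(h-\epsilon_i)\ge g(v),\qquad Bu=(Qu\phi_i)_{1\le i\le N},
\]
where $u$ is a function on $\R^3$. With $J=(Bv_c^{1/2})^*$, the response operator of \cite{DT} reads
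\begin{equation}\label{eq:chi0}
\widetilde\chi_0(\ii\omega)=-2B^*\frac{L}{L^2+\omega^2}B,\qquad \Pi(\omega)=2J\frac{L}{L^2+\omega^2}J^* .
\end{equation}
The projector $Q$ may be inserted because the transitions between occupied states cancel in pairs. We set
\[
K=J^*J,\qquad \ell(f)=\|L^{1/2}f\|^2,\qquad k(f)=\|Jf\|^2=D(B^*f).
\]
The space $C_b^\infty$ consists of the smooth functions on $\R^3$ that are bounded with all their derivatives.

\begin{lemma}[Sum rules]\label{lem:sum}
For $u,w\in C_b^\infty$, the vector $Bu$ is in the domain of $L$, and
\begin{gather}
\|Bu\|^2\le\int\rho u^2,\qquad \ell(Bu)=\frac12\int\rho|\nabla u|^2,\label{eq:sum1}\\
\|Bw-LBu\|^2\le\sum_i\big\|(w+\tfrac12\Delta u)\phi_i+\nabla u\cdot\nabla\phi_i\big\|^2.\label{eq:sum2}
\end{gather}
Moreover $\|K\|_{\HS}^2\le8NT$.
\end{lemma}

\begin{proof}
Since $v$ commutes with $u$, we have $(h-\epsilon_i)u\phi_i=-\frac12(\Delta u)\phi_i-\nabla u\cdot\nabla\phi_i$. This gives \eqref{eq:sum2} and $\sum_i\langle u\phi_i,(h-\epsilon_i)u\phi_i\rangle=\frac12\int\rho|\nabla u|^2$. Inserting $Q$ subtracts $\sum_{i,j\le N}(\epsilon_j-\epsilon_i)\langle\phi_j,u\phi_i\rangle^2=0$. The first bound in \eqref{eq:sum1} is clear, and gives $JJ^*\le(v_c^{1/2})^*\rho\, v_c^{1/2}$. Therefore $\|K\|_{\HS}^2\le\iint\rho(r)\rho(r')|r-r'|^{-2}\le 8NT$ by Hardy's inequality.
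\end{proof}

\subsection{A variational formula for the correlation energy}

For numbers $\ell,k\ge0$, let
\[
\fe(\ell,k)=\frac12\Big(\sqrt{\ell^2+2\ell k}-\ell-k\Big)=-\frac{k^2}{2\big(\ell+k+\sqrt{\ell^2+2\ell k}\big)},
\]
with the convention $0/0=0$. This function is homogeneous of degree one and nondecreasing in $\ell$. In $k$ it is concave, nonincreasing and $\frac12$-Lipschitz. Since $\ell\le\sqrt{\ell^2+2\ell k}\le\ell+k$,
\begin{equation}\label{eq:scalar}
-\fe\le\frac{k^2}{2(2\ell+k)},\qquad -k\,\partial_k\fe\le\frac{k^2}{2(\ell+k)}.
\end{equation}
Also $t^2\fe(\ell,k)\le\fe(\ell,tk)\le t\,\fe(\ell,k)$ for $t\ge1$. For a subspace $V$ of the form domain of $L$, define
\[
\sE(V)=\inf\Big\{\sum_j\fe\big(\ell(f_j),k(f_j)\big)\ \Big|\ (f_j)\text{ a finite orthonormal family in }V\Big\}.
\]
The next lemma contains the standard normal modes of the RPA and the plasmon formula, see for instance \cite{Furche,IB}.

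\begin{lemma}[Finite dimension]\label{lem:fd}
Let $L>0$ act on a finite-dimensional space $V$, let $J$ map $V$ to a Hilbert space, and define $K$ and $\Pi$ as above. There are dual bases $(\xi_n)$, $(\zeta_n)$ of $V$ and numbers $\Omega_n>0$ with
\begin{gather}
L=\sum_n\Omega_n|\xi_n\rangle\langle\xi_n|,\qquad L+2K=\sum_n\Omega_n|\zeta_n\rangle\langle\zeta_n|,\label{eq:modes}\\
\frac{\Pi(\omega)}{1+\Pi(\omega)}=\sum_n\frac{2\Omega_n}{\Omega_n^2+\omega^2}|J\xi_n\rangle\langle J\xi_n|.\label{eq:screen}
\end{gather}
The operator $S=\sum_n|\xi_n\rangle\langle\xi_n|$ satisfies $S(L+2K)S=L$ and $0<S\le1$. The integral in \eqref{eq:Ec} equals
\begin{equation}\label{eq:plasmon}
\sE(V)=\frac12\tr\Big(\big(L^{1/2}(L+2K)L^{1/2}\big)^{1/2}-L-K\Big).
\end{equation}
Identity \eqref{eq:plasmon} also holds if only $L\ge0$.
\end{lemma}

\begin{proof}
Diagonalize the positive forms $L+2K$ and $L^{-1}$ in a common basis $(\xi_n)$, scaled so that their diagonal entries are $\Omega_n$ and $1/\Omega_n$. This gives \eqref{eq:modes}, and the $\Omega_n^2$ are the eigenvalues of $L(L+2K)$. Equation \eqref{eq:screen} follows from $\Pi(1+\Pi)^{-1}=2J(L+2K+\omega^2L^{-1})^{-1}J^*$. Since $S\zeta_n=\xi_n$, we get $S(L+2K)S=L$. Thus $\|L^{1/2}SL^{-1/2}\|\le1$, and so $S\le1$.

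If $\lambda_n$ are the eigenvalues of $L$, then $\det(1+\Pi(\omega))=\prod_n(\Omega_n^2+\omega^2)/(\lambda_n^2+\omega^2)$. Integrating in $\omega$ shows that \eqref{eq:Ec} equals $\frac12(\sum_n\Omega_n-\tr L-\tr K)$. For an orthonormal basis $(f_j)$, the Cauchy-Schwarz inequality and \eqref{eq:modes} give
\[
\sum_j\sqrt{\ell(f_j)\big(\ell(f_j)+2k(f_j)\big)}\ge\sum_{j,n}\Omega_n\langle f_j,\xi_n\rangle\langle f_j,\zeta_n\rangle=\sum_n\Omega_n ,
\]
with equality for an eigenbasis of $S$. As $\fe\le0$, it suffices to consider bases in the definition of $\sE(V)$, and \eqref{eq:plasmon} follows. Both of its sides are continuous in $L\ge0$.
\end{proof}

By \eqref{eq:plasmon}, $\sE$ is additive over orthogonal direct sums in which $\ell$ and $k$ are block diagonal.

\begin{proposition}\label{prop:var}
Let $L\ge g>0$ be self-adjoint with form domain $\cQ$, and let $K=J^*J$ be Hilbert-Schmidt. Then the integral in \eqref{eq:Ec} equals $\sE(\cQ)$.
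\end{proposition}

\begin{proof}
Let $V_n\subset\cQ$ be increasing finite-dimensional spaces whose union is dense in the form norm. By the Gram-Schmidt procedure, $\sE(V_n)\to\sE(\cQ)$. Let $P_n$ project onto $V_n$, and let $L_n$ represent $\ell$ on $V_n$. The vector $L_n^{-1}P_nf$ is the $\ell$-orthogonal projection of $L^{-1}f$ onto $V_n$, so $L_n^{-1}P_n\to L^{-1}$ strongly. Applying the function $x\mapsto x/(1+\omega^2x^2)$ shows that $L_n(L_n^2+\omega^2)^{-1}P_n\to L(L^2+\omega^2)^{-1}$ strongly.

Since $J$ belongs to the Schatten class $\mathfrak S_4$, the corresponding operators $\Pi_n(\omega)$ converge to $\Pi(\omega)$ in Hilbert-Schmidt norm, and $\|\Pi_n(\omega)\|_{\HS}\le C\|K\|_{\HS}/(g+\omega)$. On nonnegative Hilbert-Schmidt operators, $\tr(\log(1+\Pi)-\Pi)$ is continuous and at most $\frac12\|\Pi\|_{\HS}^2$ in absolute value. We conclude by Lemma~\ref{lem:fd} and dominated convergence.
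\end{proof}

\subsection{A lower bound that is uniform in the potential}

\begin{theorem}[Stability]\label{thm:stab}
For every $N$ and every admissible $v$,
\begin{equation}\label{eq:LO}
0\le-E_c(v)\le\min\Big\{\sqrt{N\big(\tfrac23T+\tfrac1{16}D(\rho)\big)},\ \ C\sqrt{NT}+C\int\rho^{5/4}\Big\},
\end{equation}
where $C$ is universal. If all $Z_a\le Z$, there is a constant $C_Z$ depending only on $Z$ such that
\begin{equation}\label{eq:som}
\cE(v)+\sum_{a<b}\frac{Z_aZ_b}{|R_a-R_b|}\ge\frac T4-C_Z(N+N_{\mathrm{nuc}}).
\end{equation}
\end{theorem}

The idea of the proof is that a rapidly varying perturbation $w$ mostly creates excitations of high energy, whatever the potential. Indeed, if $w=-\frac12\Delta u$, then by \eqref{eq:sum2} the vector $Bw$ equals $LBu$ up to an error controlled by the kinetic energy. The part $LBu$ is treated to second order and the error to first order, so no small denominator occurs.

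For $\lambda>0$, let
\[
\Sigma_\lambda=\sup\sum_j\frac{k(f_j)^2}{\lambda\ell(f_j)+k(f_j)},
\]
where the supremum is over finite orthonormal families in the form domain of $L$.

\begin{lemma}\label{lem:dual}
Let $L\ge0$, and let $X,Y$ be bounded operators with $Jf=X^*L^{1/2}f+Y^*f$ on the form domain of $L$. Then
\[
\Sigma_\lambda\le\lambda^{-1}\|XJ\|_{\HS}^2+\|Y\|_{\HS}^2 .
\]
In particular, if $\|K\|\le\lambda\omega$ and $M_\omega=\omega(L+\omega)^{-1}$, then $\Sigma_\lambda\le\tr(JM_\omega J^*)$.
\end{lemma}

\begin{proof}
We have
\[
k(f)=\langle L^{1/2}f,XJf\rangle+\langle Y^*f,Jf\rangle\le\big(\lambda\ell(f)+k(f)\big)^{1/2}\big(\lambda^{-1}\|XJf\|^2+\|Y^*f\|^2\big)^{1/2}.
\]
Square, divide, and sum over the family. For the last claim, take $X=L^{1/2}(L+\omega)^{-1}J^*$ and $Y=M_\omega J^*$, and use $\|XJ\|_{\HS}^2\le\lambda\omega\|X\|_{\HS}^2$.
\end{proof}

\begin{lemma}\label{lem:Sigma}
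For all $\lambda,\alpha>0$,
\begin{align}
\Sigma_\lambda&\le\frac{D(\rho)}{4\lambda\alpha}+\frac{N\alpha}2+\frac{4T}{3\alpha},\label{eq:Sigma}\\
\Sigma_2&\le C\sqrt{NT}+C\int\rho^{5/4}.\label{eq:Sigmaloc}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $w_\gamma,u_\gamma\in C_b^\infty$ be families whose $C^n$ norms are square integrable for a measure $\mathrm d\gamma$, for every $n$. Consider the form $k(f)=\int\langle Bw_\gamma,f\rangle^2\dd\gamma$. Lemma~\ref{lem:dual} applies with
\[
(Jf)(\gamma)=\langle Bw_\gamma,f\rangle,\quad Xa=L^{1/2}B\int a(\gamma)u_\gamma\dd\gamma,\quad Ya=\int a(\gamma)(Bw_\gamma-LBu_\gamma)\dd\gamma .
\]
Put $G(r)=\int\nabla u_\gamma(r)\,Bw_\gamma\dd\gamma$. By \eqref{eq:sum1}, $\|XJf\|^2=\frac12\int\rho(r)|\langle G(r),f\rangle|^2\dd r$. Hence, for this form,
\begin{equation}\label{eq:master}
\Sigma_\lambda\le\frac1{2\lambda}\int\rho(r)\|G(r)\|^2\dd r+\int\|Bw_\gamma-LBu_\gamma\|^2\dd\gamma .
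\end{equation}
We use two decompositions of the Coulomb interaction, each with a cutoff. As the cutoff is removed, $k(f)$ increases to $D(B^*f)$, and the bounds pass to the limit for each finite family.

\textbf{Step 2: plane waves.} Take $w_\gamma=\cos(p\cdot r)$ and $\sin(p\cdot r)$, each with the measure $e^{-\varepsilon p^2}\mathrm dp/(2\pi^2p^2)$, and $u_\gamma=2w_\gamma/(p^2+\alpha^2)$. By \eqref{eq:sum2} and an average over the directions of $p$, the last term of \eqref{eq:master} is at most
\[
\frac2\pi\int_0^\infty\frac{\alpha^4N+\frac83p^2T}{(p^2+\alpha^2)^2}\dd p=\frac{N\alpha}2+\frac{4T}{3\alpha}.
\]
Moreover $G(r)=B[\nabla j_{\alpha,\varepsilon}(r-\cdot)]$, where $j_{\alpha,\varepsilon}$ is a Gaussian mollification of
\begin{equation}\label{eq:j}
j_\alpha(r)=\frac{2(1-e^{-\alpha|r|})}{\alpha^2|r|},\qquad |\nabla j_\alpha(r)|=\int_0^12te^{-\alpha|r|t}\dd t\le1 .
\end{equation}
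Jensen's inequality gives $|\nabla j_\alpha(r)|^2\le\int_0^12te^{-2\alpha|r|t}\dd t\le1/(2\alpha|r|)$. By \eqref{eq:sum1} and dominated convergence, the upper limit of $\int\rho\|G\|^2$ as $\varepsilon\to0$ is at most $D(\rho)/(2\alpha)$. This proves \eqref{eq:Sigma}.

\textbf{Step 3: localized functions.} We use a smooth version of the decomposition of Fefferman and de la Llave \cite{FdlL}, together with the Hardy-Littlewood maximal function $\rho^*$ as in \cite{Lieb79}. Fix a nonzero radial $\psi\in C_c^\infty(B(0,1))$. For $\gamma=(z,s)\in\R^3\times(0,\infty)$, set
\[
\psi_\gamma(r)=s^2\psi\Big(\frac{r-z}s\Big),\qquad w_\gamma=-\frac12\Delta\psi_\gamma,\qquad \mathrm d\gamma=s^{-5}\dd z\dd s .
\]
By Plancherel's theorem and scaling, we can normalize $\psi$ so that
\begin{equation}\label{eq:wavelet}
D(n)=\int\Big(\int w_\gamma n\Big)^2\dd\gamma .
\end{equation}
The cutoff restricts $\gamma$ to a compact set. Let $m_\gamma=\int_{B(z,s)}\rho$, so that $\|Bw_\gamma\|^2\le Cm_\gamma$. With $s_0=\sqrt{N/T}$, choose $u_\gamma=\psi_\gamma$ if $s\le s_0$ and $sm_\gamma\le1$, and $u_\gamma=0$ otherwise.

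We bound the last term of \eqref{eq:master} in three regions.
\begin{itemize}
\item Where $u_\gamma\ne0$, the integrand is at most $Cs^2\sum_i\int_{B(z,s)}|\nabla\phi_i|^2$ by \eqref{eq:sum2}. This contributes at most $Cs_0T$.
\item The region $s>s_0$ contributes at most $CN/s_0$.
\item Where $sm_\gamma>1$, the bound $m_\gamma\le Cs^3\rho^*(z)$ forces $s\ge c\rho^*(z)^{-1/4}$. This region contributes at most $C\int(\rho^*)^{5/4}$.
\end{itemize}
For the first term, note that $\nabla u_\gamma(r)\neq0$ implies $|z-r|<s$ and $m_\gamma\le C\min\{s^3\rho^*(r),s^{-1}\}$. As $|\nabla u_\gamma|\le Cs$,
\[
\|G(r)\|\le C\int_0^\infty\min\{s^3\rho^*(r),s^{-1}\}^{1/2}\,\frac{\mathrm ds}s\le C\rho^*(r)^{1/8}.
\]
The maximal inequality in $L^{5/4}$ now gives \eqref{eq:Sigmaloc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Proposition~\ref{prop:var} and \eqref{eq:scalar} give $0\le-E_c(v)\le\frac12\Sigma_2$. Lemma~\ref{lem:Sigma}, optimized over $\alpha$, gives \eqref{eq:LO}. By the H\"older and Lieb-Thirring inequalities,
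\[
\int\rho^{5/4}\le N^{5/8}\Big(\int\rho^{5/3}\Big)^{3/8}\le CN^{5/8}T^{3/8}.
\]
Thus $E_c(v)\ge-\frac14T-CN$. Stability of matter for fermions with half the usual kinetic energy \cite{LS} states that
\[
\langle\Phi,H_N\Phi\rangle-\frac T2+\sum_{a<b}\frac{Z_aZ_b}{|R_a-R_b|}\ge-C_Z(N+N_{\mathrm{nuc}}).
\]
Adding the two inequalities proves \eqref{eq:som}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:LO} plays for phRPA the role of the Lieb-Oxford inequality \cite{LS}. The power $5/4$ is the one in Foldy's law for the charged Bose gas \cite{Foldy}. The locality of $v$ is used only in Lemma~\ref{lem:sum}.
\end{remark}

\section{Dissociation of H$_2$ in self-consistent phRPA}\label{sec:diss}

We now take $N=2$ and $\vext(r)=-|r-R|^{-1}-|r+R|^{-1}$. As in \cite{DT}, the model is spin-restricted. Let $\cA$ be the set of admissible potentials that do not depend on the spin, and let
\[
E_R=\inf_{v\in\cA}\cE(v),\qquad E_R^{\ev}=\inf\{\cE(v)\mid v\in\cA,\ v(-r)=v(r)\}.
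\]
Let $E(\mathrm H)$ be the infimum of $\cE$ over admissible potentials for $N=1$ and $\vext=-1/|r|$. In \eqref{eq:I} we define the energy $I(q)$ of a proton with $q\in[0,2]$ electrons. It satisfies $I(1)=E(\mathrm H)$.

\begin{theorem}[Self-consistent dissociation limit]\label{thm:diss}
We have
\[
\lim_{|R|\to\infty}E_R^{\ev}=2E(\mathrm H),\qquad \lim_{|R|\to\infty}E_R=\min_{0\le q\le2}\big(I(q)+I(2-q)\big).
\]
The minimum is not attained at $q=0$ or $q=2$.
\end{theorem}

Since the potential is free, we have no information on its eigenfunctions or its resolvent. We therefore eliminate it and work with the density. The main point is then to show that no charge leaves the atoms.

\subsection{The phRPA energy as a functional of the density}

Let $\cI_m=\{\rho\ge0\mid\sqrt\rho\in H^1(\R^3),\ \int\rho=m\}$ and $T[\rho]=\frac12\|\nabla\sqrt\rho\|^2$. For $\rho\in\cI_m$, the field $b=\nabla\sqrt\rho/\sqrt\rho$ belongs to $L^2(\rho)$, with $\|b\|_\rho^2=2T[\rho]$. Let $L_\rho$ be the Friedrichs extension in $L^2(\rho)$ of $-\frac12\Delta-b\cdot\nabla$ on $C_c^\infty$, and let $\cQ_\rho$ be its form domain. A cutoff argument shows that the domain of $L_\rho$ contains $C_b^\infty$. We use the forms
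\[
\ell(f)=\frac12\int\rho|\nabla f|^2,\qquad k(f)=D(\rho f),
\]
and define
\[
\Exc[\rho]=\sE(\cQ_\rho),\qquad F[\rho]=T[\rho]+\tfrac12D(\rho)+\Exc[\rho],\qquad \cE[\rho]=F[\rho]+\int\vext\rho .
\]

Lemma~\ref{lem:sum} holds in this setting by direct computation, with $Bu=u$, $N=m$ and the single orbital $\sqrt\rho$. Hence Lemma~\ref{lem:Sigma} holds too. Using it, and the constant function as a trial family, we get
\begin{equation}\label{eq:xcbounds}
-\sqrt{m\big(\tfrac23T[\rho]+\tfrac1{16}D(\rho)\big)}\le\Exc[\rho]\le-\frac{D(\rho)}{2m}.
\end{equation}
Recall also the hydrogen inequality $v_c\rho\le\sqrt{2mT[\rho]}$. It follows that for $m\le2$ an upper bound on $\cE[\rho]$ gives upper bounds on $T[\rho]$ and $D(\rho)$, uniformly in $R$. Finally, $\Exc[t\rho]=\inf\sum_j\fe(\ell(f_j),tk(f_j))$ is concave in $t$, and
\begin{equation}\label{eq:mass}
t^2\Exc[\rho]\le\Exc[t\rho]\le t\Exc[\rho]\qquad(t\ge1).
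\end{equation}

\begin{proposition}\label{prop:dens}
Suppose that $N=2$ and $v\in\cA$, or that $N=1$ and $v$ is admissible. Then $\cE(v)=\cE[\rho]$. The infimum over these potentials equals $\inf_{\cI_N}\cE[\,\cdot\,]$. The same holds for even potentials and even densities.
\end{proposition}

\begin{proof}
The function $\phi=\sqrt\rho$ is a ground state of $h$ in each occupied spin channel. It belongs to $H^2$, and it is continuous and strictly positive. By the ground state representation, $f\mapsto\phi f$ transforms $L_\rho$ into $h-\epsilon_1$, and $\cQ_\rho=\{f\mid\phi f\in H^1\}$. To identify the domains, note that multiplication by $\phi^{\pm1}$ is bounded on $H^1$ functions supported in a given ball, since $\nabla\phi\in L^6$.

The range of $B$ lies in the $L$-invariant space $\{(f\phi_i)_i\mid f\in L^2(\rho),\ \int\rho f=0\}$. Proposition~\ref{prop:var} therefore gives $E_c(v)=\sE(\cQ_\rho\cap1^\perp)$. For finite-dimensional $V_0\subset\cQ_\rho\cap1^\perp$, formula \eqref{eq:plasmon} gives
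\begin{equation}\label{eq:zero}
\sE(\R1\oplus V_0)=\sE(V_0)-\frac{D(\rho)}{2N}.
\end{equation}
The last term is the exact exchange energy. This proves $\cE(v)=\cE[\rho]$.

The trial families for $\Exc$ can be taken in $C_c^\infty$, and can be orthonormalized again when $\rho$ varies slightly. Thus $\cE[\rho]$ is upper semicontinuous as a function of $\sqrt\rho\in H^1$. The smooth positive functions $\phi$ that equal a multiple of $e^{-|r|}$ outside a ball are dense among the nonnegative $H^1$ functions. Each is the ground state, with eigenvalue $-\frac12$, of the bounded potential $v=\Delta\phi/(2\phi)-\frac12$. This potential equals $-1/|r|$ at large distances, so it has a gap. For $N=1$ we add $1$ to the potential of the empty spin channel. The construction preserves evenness.
\end{proof}

The next bound improves on Lemma~\ref{lem:Sigma} at low excitation energies. It uses that $L_\rho$ generates a Markov semigroup.

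\begin{lemma}\label{lem:markov}
For $\rho\in\cI_m$, $\omega>0$ and $M_\omega=\omega(L_\rho+\omega)^{-1}$,
\[
\tr(JM_\omega J^*)\le\sqrt{mT[\rho]}+m\sqrt{2\omega}.
\]
In particular $D(\rho)\le m^{3/2}T[\rho]^{1/2}$.
\end{lemma}

\begin{proof}
The closure of $\ell$ is a Dirichlet form \cite[Theorem 3.1.1]{FOT}, so $M_\omega$ preserves positivity, and $M_\omega1=1$. Hence $\langle f,M_\omega f'\rangle_\rho=\iint f(r)f'(r')\dd\pi$ for a symmetric positive measure $\pi$ with marginals $\rho$ \cite[Lemma 1.4.1]{FOT}. With $e_p(r)=e^{\ii p\cdot r}$, we have
\[
\tr(JM_\omega J^*)=\int\langle e_p,M_\omega e_p\rangle_\rho\frac{\mathrm dp}{2\pi^2p^2},\qquad (p^2+2\omega)e_p=2(L_\rho+\omega)e_p+2\ii(p\cdot b)e_p .
\]
Insert the second identity in the first, with a factor $e^{-\varepsilon p^2}$. The term containing $L_\rho+\omega$ contributes at most $\frac2\pi\int_0^\infty2\omega m(p^2+2\omega)^{-1}\dd p=m\sqrt{2\omega}$. With $\alpha=\sqrt{2\omega}$ and $j_{\alpha,\varepsilon}$ as in \eqref{eq:j}, the other term is
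\[
\iint\nabla j_{\alpha,\varepsilon}(r'-r)\cdot b(r')\dd\pi=\frac12\iint\nabla j_{\alpha,\varepsilon}(r'-r)\cdot\big(b(r')-b(r)\big)\dd\pi .
\]
It is at most $\frac12\sqrt m\,\big(2\|b\|_\rho^2-2\langle b,M_\omega b\rangle_\rho\big)^{1/2}\le\sqrt{mT[\rho]}$. Let $\varepsilon\to0$. Finally, $M_\omega$ dominates the projector onto the constants, so the trace is at least $D(\rho)/m$. Let $\omega\to0$.
\end{proof}

\subsection{Fractional charges}

For $0<q\le2$, define
\begin{equation}\label{eq:I}
I(q)=\inf_{\rho\in\cI_q}\Big(F[\rho]-\int\frac{\rho}{|r|}\Big),\qquad I_0(q)=\inf_{\rho\in\cI_q}F[\rho],
\end{equation}
and set $I(0)=I_0(0)=0$. The hydrogen trial density $q\pi^{-1}e^{-2|r|}$ and \eqref{eq:xcbounds} give
\begin{equation}\label{eq:trial}
I(q)\le-\frac q2-\frac5{16}q(1-q).
\end{equation}
This is negative. For a density of negative energy, each term of the energy is $O(q)$. Rescaling the mass and using \eqref{eq:mass} then shows that $I$ is continuous on $[0,2]$.

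The next lemma makes three comparisons. The first two show that a charge prefers a positive ion to empty space. The third excludes dissociation into H$^+$ and H$^-$.

\begin{lemma}\label{lem:frac}
\leavevmode
\begin{enumerate}
\item If $0\le q\le1$ and $q\le q'\le\frac{21}{20}$, then
\[
I(q')-I(q)\le-\frac{q'-q}8,\qquad I(1)-I(q)\le-\frac{1-q}7-\frac{(1-q)^2}5 .
\]
\item For $0\le m\le2$, we have $I_0(m)\ge-m/8-m^2/12$.
\item For $\delta=\frac1{20}$, we have $I(2-\delta)+I(\delta)<I(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In parts 1 and 3, $\cE$ denotes the atomic energy.

\textbf{Part 1.} By continuity we may assume $q>0$. Put $\varepsilon=-I(q)/q$, so that $\varepsilon\ge\frac12+\frac5{16}(1-q)$. Take a minimizing sequence whose kinetic energies converge to some $T$. The dilation $\rho\mapsto\lambda^3\rho(\lambda\,\cdot)$ replaces $\fe(\ell,k)$ by $\fe(\lambda^2\ell,\lambda k)$, which is at most $\lambda\fe(\ell,k)$ for $\lambda<1$. Hence $I(q)\le\lambda^2T+\lambda(I(q)-T)$, and letting $\lambda\uparrow1$ gives $T\le q\varepsilon$. By Lemma~\ref{lem:markov}, $\limsup D(\rho)\le q^2\sqrt\varepsilon$ along the sequence.

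For $t=q'/q$, inequality \eqref{eq:mass} gives $\cE[t\rho]\le t\cE[\rho]+\frac12t(t-1)D(\rho)$. Therefore
\[
I(q')-I(q)\le-(q'-q)\Big(\varepsilon-\frac{q'}2\sqrt\varepsilon\Big).
\]
The last factor is convex and increasing for $\varepsilon\ge\frac12$. At $\varepsilon=\frac12$ it exceeds $\frac18$. If $q'=1$, its value there exceeds $\frac17$ and its derivative exceeds $\frac{16}{25}$. Both claims follow.

\textbf{Part 2.} We first check the scalar inequality
\begin{equation}\label{eq:mix}
-\fe(\ell,k)\le\frac14\,\frac{k^2}{18\ell+k}+\frac14\,\frac{k^2}{\ell/4+k}.
\end{equation}
For $k>0$ write $-2\fe/k=1-x$ with $0\le x<1$, so that $\ell/k=x^2/(2-2x)$. Then \eqref{eq:mix} becomes $(1-x+9x^2)^{-1}+(1-x+x^2/8)^{-1}\ge2$. After clearing denominators, this is
\[
x\Big(2-\frac{89}8x+\frac{73}4x^2-\frac94x^3\Big)\ge0 .
\]
It holds because the bracket is at least $2-\frac{89}8x+16x^2>0$.

Let $\rho\in\cI_m$, $T=T[\rho]$ and $\kappa=\sqrt{2mT}$. Since $D(\rho f)\le\int(v_c\rho)\rho f^2$, we have $\|K\|\le\kappa$. Lemmas~\ref{lem:dual} and~\ref{lem:markov} with $\omega=\kappa/18$ give
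\[
\Sigma_{18}\le\sqrt{mT}+\frac m3\sqrt\kappa\le\sqrt{mT}+\frac{m^2}3+\frac\kappa{12}.
\]
Inequality \eqref{eq:Sigma} with $\alpha=\frac12$ gives $\Sigma_{1/4}\le2D(\rho)+\frac m4+\frac83T$. By \eqref{eq:mix},
\[
F[\rho]\ge\frac T3-\Big(\frac14+\frac{\sqrt2}{48}\Big)\sqrt{mT}-\frac m{16}-\frac{m^2}{12}.
\]
The sum of the first two terms is at least $-\frac34(0.28)^2m\ge-m/16$.

\textbf{Part 3.} Let $\rho\in\cI_2$ and $t=1-\delta/2$, and abbreviate $T=T[\rho]$, $D=D(\rho)$. By the concavity of $\fe$ in $k$, by \eqref{eq:scalar}, and by \eqref{eq:Sigma} with $\alpha=\frac43$,
\[
\Exc[t\rho]-\Exc[\rho]\le\frac{1-t}2\Sigma_1\le(1-t)\Big(\frac3{32}D+\frac23+\frac T2\Big).
\]
Write $1/|r|=e^{-6|r|}/|r|+v_cn$, where $n(r)=9e^{-6|r|}/(\pi|r|)$ and $D(n)=3$. Since $e^{-6|r|}/|r|\le1/(16|r|^2)$, Hardy's inequality gives
\[
\int\frac\rho{|r|}\le\frac T2+\sqrt{3D}\le\frac T2+\frac56D+\frac9{10}.
\]
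The other terms of $\cE[t\rho]-\cE[\rho]$ add up to $-(1-t)(T+\frac{1+t}2D)$. As $\frac3{32}+\frac56<\frac{1+t}2$, we obtain $I(2-\delta)\le I(2)+\frac{47}{60}\delta$. By \eqref{eq:trial}, $I(\delta)\le-\frac{51}{64}\delta$, and $\frac{47}{60}<\frac{51}{64}$.
\end{proof}

\subsection{The splitting of the density}

We write $\rho(A)=\int_A\rho$, and for a function $0\le u\le1$ we set
\[
\mathfrak m(u)=\min\big\{\rho(\{u=0\}),\ \rho(\{u=1\})\big\}.
\]
A function with $\ell(u)$ small and $\mathfrak m(u)$ of order one separates the density into two weakly connected parts.

\begin{lemma}\label{lem:split}
Let $\rho\in\cI_m$ with $m\le2$ and $T[\rho]\le T_*$. There are $q_1,q_2,q_3\ge0$ with $m-o(1)\le q_1+q_2+q_3\le m$, and with $q_1=q_2$ if $\rho$ is even, such that
\[
\cE[\rho]\ge I(q_1)+I(q_2)+I_0(q_3)-o(1).
\]
There is also $u\in C_c^\infty$ with $0\le u\le1$, $\ell(u)=o(1)$ and $\mathfrak m(u)\ge\min\{q_1,m-q_1\}-o(1)$. The errors tend to zero as $|R|\to\infty$, uniformly in $\rho$.
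\end{lemma}

\begin{proof}
Let $d=|R|^{1/2}$ and $\tau(r)=\min\{|r-R|,|r+R|\}$. By the pigeonhole principle, there is an interval $[t,t+3d]\subset[|R|/4,|R|/2]$ such that the shell $\{t\le\tau\le t+3d\}$ has mass $O(1/d)$. Choose a smooth partition $\sum_{i=0}^3\chi_i^2=1$ with $\chi_i\ge0$ and $|\nabla\chi_i|\le C/d$ as follows:
\begin{itemize}
\item $\chi_0$ is supported in the shell;
\item $\chi_1$ is supported in $\{|r-R|\le t+d\}$, and $\chi_2(r)=\chi_1(-r)$;
\item $\chi_3$ is supported in $\{\tau\ge t+2d\}$.
\end{itemize}
Set $\rho_i=\chi_i^2\rho$, $q_i=\int\rho_i$ and $u=\chi_1$. The claims on the masses and on $u$ follow. The IMS formula gives $T[\rho]=\sum_iT[\rho_i]+O(d^{-2})$. Also $D(\rho)\ge\sum_iD(\rho_i)$. The attraction between a piece and a nucleus outside its support is $O(1/|R|)$. It remains to split $\Exc$.

Let $(f_j)\subset C_c^\infty$ be orthonormal in $L^2(\rho)$. The map $f\mapsto(f,f,f,f)$ into $\bigoplus_iL^2(\rho_i)$ preserves both the norm and the form $\ell$. In \eqref{eq:wavelet}, a function $w_\gamma$ with $s<d/2$ meets at most one of the supports of $\rho_1,\rho_2,\rho_3$. So for $0<\varepsilon<1$,
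\[
D(\rho f)\le(1+\varepsilon^{-1})D(\rho_0f)+(1+\varepsilon)\sum_{i=1}^3D(\rho_if)+2\int_{s\ge d/2}\langle(1-\chi_0^2)w_\gamma,f\rangle_\rho^2\dd\gamma .
\]
By Bessel's inequality, the last term summed over $f=f_j$ is at most $C/d$. We now use that $\fe$ is nonincreasing and Lipschitz in $k$, that $\sE$ is additive, and \eqref{eq:mass}. This gives
\[
\Exc[\rho]\ge(1+\varepsilon^{-1})^2\Exc[\rho_0]+(1+\varepsilon)^2\sum_{i=1}^3\Exc[\rho_i]-\frac Cd .
\]
By \eqref{eq:xcbounds}, $\Exc[\rho_0]=O(d^{-1/2})$ and the other $\Exc[\rho_i]$ are bounded. Take $\varepsilon=d^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
For $0<m\le2$, let $I_R(m)=\inf_{\cI_m}\cE[\,\cdot\,]$, and let $I_R^{\ev}(m)$ be the infimum over even densities. By Proposition~\ref{prop:dens}, $E_R=I_R(2)$, $E_R^{\ev}=I_R^{\ev}(2)$ and $E(\mathrm H)=I(1)$.

By upper semicontinuity, the infima \eqref{eq:I} can be restricted to compactly supported densities. If $\rho_1$ and $\rho_2$ have disjoint compact supports, the union of two trial families gives
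\[
F[\rho_1+\rho_2]\le F[\rho_1]+F[\rho_2]+D(\rho_1,\rho_2).
\]
Moving the pieces apart, we obtain
\begin{gather*}
I(q+q')\le I(q)+I_0(q'),\\
\limsup_{|R|\to\infty} I_R(q+q')\le I(q)+I(q'),\qquad \limsup_{|R|\to\infty} I_R^{\ev}(2)\le2I(1).
\end{gather*}
The first inequality, Lemma~\ref{lem:split} and the continuity of $I$ show that, for $\rho\in\cI_m$ of bounded energy,
\begin{equation}\label{eq:lowall}
\cE[\rho]\ge I(q_1)+I(m-q_1)-o(1).
\end{equation}
Therefore
\begin{equation}\label{eq:Iinf}
\lim_{|R|\to\infty}I_R(m)=I_\infty(m):=\min_{0\le q\le m}\big(I(q)+I(m-q)\big).
\end{equation}
Part 3 of Lemma~\ref{lem:frac} gives $I_\infty(2)<I(2)$, which excludes $q=0$ and $q=2$.

Suppose now that $\rho$ is even, and put $x=2-2q_1\ge q_3+2-m$. Parts 1 and 2 of Lemma~\ref{lem:frac} give
\begin{align}
\cE[\rho]&\ge2I(1)+\frac x7+\frac{x^2}{10}-\frac{q_3}8-\frac{q_3^2}{12}-o(1)\notag\\
&\ge2I(1)+\frac{2-m}8+\frac{1-q_1}{28}-o(1).\label{eq:loweven}
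\end{align}
Taking $m=2$ completes the proof.
\end{proof}

\section{Nonexistence of a self-consistent potential for stretched H$_2$}\label{sec:non}

We first give \eqref{eq:sc} a precise meaning. Let $v\in\cA$ have density $\rho$, and put $\phi=\sqrt\rho$. For $\eta\in\R+C_c^\infty$, define
\[
\cE'[\eta]=\frac{\mathrm d}{\mathrm dt}\cE[(1+t\eta)\rho]\Big|_{t=0},
\]
and likewise $\Exc'[\eta]$. Proposition~\ref{prop:diff} in the appendix shows that these derivatives exist and are linear in $\eta$.

If $\int\rho\eta=0$, this variation comes from a variation of the potential. Indeed, with $s=\sqrt{1+t\eta}$, the density $s^2\rho$ belongs to the potential
\[
v+\frac{\Delta s}{2s}+\frac{\nabla s\cdot\nabla\phi}{s\phi}\in\cA,
\]
which differs from $v$ by a compactly supported $L^2$ function. For such $\eta$, the eigenvalue equation for $\phi$ gives
\[
\cE'[\eta]=\int(\vext+v_c\rho-v)\rho\eta+\Exc'[\eta].
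\]
Thus the vanishing of all these derivatives is the weak form of \eqref{eq:sc}.

\begin{definition}
The \emph{residual} and the \emph{chemical potential} of $v\in\cA$ are
\begin{gather*}
\res(v)=\sup\Big\{|\cE'[\eta]|\ \Big|\ \eta\in\R+C_c^\infty,\ \int\rho\eta=0,\ \|\eta\|_\infty\le1,\ \ell(\eta)\le1\Big\},\\
\mu(v)=\tfrac12\cE'[1].
\end{gather*}
We call $v$ \emph{self-consistent} if $\res(v)=0$.
\end{definition}

If one step of the fixed-point iteration for \eqref{eq:sc} maps $v$ to $v_{\mathrm{out}}$, then $\res(v)\le\inf_c\int\rho\,|v_{\mathrm{out}}-v-c|$. The residual is therefore a weak measure of convergence.

\begin{theorem}[Nonexistence]\label{thm:non}
There are $R_0,\varepsilon_0,C>0$ such that the following holds for H$_2$ with $|R|\ge R_0$. Let $v\in\cA$ satisfy $\cE(v)\le E_R+\varepsilon_0$, or let $v\in\cA$ be even and satisfy $\cE(v)\le E_R^{\ev}+\varepsilon_0$. Then
\begin{equation}\label{eq:gapres}
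g(v)\le C\res(v).
\end{equation}
In particular, no such potential is self-consistent. Neither $E_R$ nor $E_R^{\ev}$ is attained, and at fixed $R$ the gap tends to zero along every minimizing sequence for either problem.
\end{theorem}

The mechanism is as follows. Let $u$ equal $1$ on one atom and $0$ on the other. With $S$ as in Lemma~\ref{lem:fd}, the number $\langle u,Su\rangle_\rho$ is the phRPA variance of the charge of the first atom. It is small when $\ell(u)$ is small, which is the reason why phRPA dissociates H$_2$. We show that the exchange-correlation potential contains a barrier of height at least
\[
\frac{|\nabla(u-Su)|^2}{16\,\langle u,Su\rangle_\rho}.
\]
If $v$ is self-consistent, the density has to be small under this barrier. This yields a new separating function with a much smaller value of $\ell$, hence a still higher barrier. Iterating disconnects the two atoms, which is impossible when there is a gap.

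\subsection{A lower bound on the exchange-correlation potential}

For a function $\theta$, write $m_\theta=\int\theta^2\rho$ and $T_\theta=\frac12\|\nabla(\theta\phi)\|^2$. Let $U=\rho\star|\cdot|^{-2}$.

\begin{lemma}\label{lem:vxc}
Let $v\in\cA$ and $u\in\cQ_\rho$. There is $y\in\cQ_\rho$ with
\begin{equation}\label{eq:y}
\|y\|_\rho^2\le\langle u,y\rangle_\rho,\qquad \ell(y)+2D(\rho y)\le\ell(u),
\end{equation}
and with the following property. For all $\theta\in C_c^\infty$ and $\omega>0$, the number
\[
\Lambda(\theta)=\Exc'[\theta^2]+\frac12\sqrt{m_\theta T_\theta}+\sqrt{\frac\omega2}\,m_\theta+\frac2\omega\int U\theta^2\rho
\]
is nonnegative, and
\begin{equation}\label{eq:barrier}
\int\theta^2\rho\,|\nabla(u-y)|^2\le16\,\langle u,y\rangle_\rho\,\Lambda(\theta).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the derivative in finite dimension.} Let $V\subset\cQ_\rho$ be finite-dimensional and contain $1$ and $u$. Let $\sigma>0$ and $\rho_t=(1+t\theta^2)\rho$. On $V\subset L^2(\rho_t)$, let $L_t$ represent the form $\int\rho_t(\frac12|\nabla f|^2+\sigma f^2)$, and let $P_t$ be the orthogonal projector onto $V$. Let $\Pi_t$ and $E_{V,\sigma}(t)$ be the operator and the energy of Lemma~\ref{lem:fd} for $L_t$ and $k(f)=D(\rho_tf)$. Let $\xi_n,\zeta_n,\Omega_n,S$ be given by that lemma at $t=0$, and put $w_n=v_c(\rho\xi_n)$. By \eqref{eq:screen},
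\begin{align*}
E_{V,\sigma}'(0)&=-\frac1{2\pi}\int_0^\infty\tr\Big(\frac{\Pi_0(\nu)}{1+\Pi_0(\nu)}\,\partial_t\Pi_t(\nu)\big|_{t=0}\Big)\dd\nu\\
&=-\sum_n\partial_t\Big|_{t=0}\,\frac1{2\pi}\int_0^\infty\frac{2\Omega_n}{\Omega_n^2+\nu^2}\Big\langle P_tw_n,\frac{2L_t}{L_t^2+\nu^2}P_tw_n\Big\rangle_{\rho_t}\dd\nu .
\end{align*}
The expression being differentiated equals
\[
\langle P_tw_n,(L_t+\Omega_n)^{-1}P_tw_n\rangle_{\rho_t}=\max_{a\in V}\int\rho_t\Big(2aw_n-\frac12|\nabla a|^2-(\sigma+\Omega_n)a^2\Big).
\]
At $t=0$ the maximizer is $a_n=(L_0+\Omega_n)^{-1}K\xi_n$, which is $\frac12(\zeta_n-\xi_n)$ by \eqref{eq:modes}. Hence
\begin{equation}\label{eq:vxc}
E_{V,\sigma}'(0)=\int\theta^2\rho\sum_n\Big(\frac12|\nabla a_n|^2+(\sigma+\Omega_n)a_n^2-2a_nw_n\Big).
\end{equation}
The gradient term is the analogue of the kinetic part of the exact Kohn-Sham potential \cite{BBS}.

\textbf{Step 2: half of the gradient term gives the barrier.} Put $y=Su$. Then $u-y=2\sum_n\langle\xi_n,u\rangle_\rho\, a_n$. By the Cauchy-Schwarz inequality, pointwise,
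\begin{equation}\label{eq:CR}
|\nabla(u-y)|^2\le16\,\langle u,y\rangle_\rho\sum_n\frac14|\nabla a_n|^2 .
\end{equation}

\textbf{Step 3: the other half controls the negative term.} Let $\widetilde L$, $\widetilde J$, $\widetilde M_\omega$ be the operators attached to the density $\widetilde\rho=\theta^2\rho$. Since $\theta$ is bounded, $a_n\in\cQ_{\widetilde\rho}$. For $\lambda\ge0$ and $\Omega>0$ we have
\[
\frac1{\lambda/2+\Omega}\le\frac1\Omega\,\frac\omega{\lambda+\omega}+\frac2\omega,
\]
as one sees by treating $2\Omega\le\omega$ and $2\Omega>\omega$ separately. Completing the square, we get
\begin{align*}
\int\widetilde\rho\Big(\frac14|\nabla a_n|^2+\Omega_na_n^2-2a_nw_n\Big)&\ge-\big\langle w_n,(\tfrac12\widetilde L+\Omega_n)^{-1}w_n\big\rangle_{\widetilde\rho}\\
&\ge-\frac1{\Omega_n}\langle w_n,\widetilde M_\omega w_n\rangle_{\widetilde\rho}-\frac2\omega\int\widetilde\rho\,w_n^2 .
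\end{align*}
Now $w_n=\widetilde J^*J\xi_n$, and \eqref{eq:screen} at frequency zero gives $\sum_n2\Omega_n^{-1}|J\xi_n\rangle\langle J\xi_n|\le1$. So by Lemma~\ref{lem:markov},
\[
\sum_n\frac1{\Omega_n}\langle w_n,\widetilde M_\omega w_n\rangle_{\widetilde\rho}\le\frac12\tr(\widetilde J\widetilde M_\omega\widetilde J^*)\le\frac12\sqrt{m_\theta T_\theta}+\sqrt{\frac\omega2}\,m_\theta .
\]
Also $w_n(r)=\langle\xi_n,|r-\cdot|^{-1}\rangle_\rho$ and $S\le1$, so $\sum_nw_n^2\le U$. Together with \eqref{eq:vxc} and \eqref{eq:CR}, this proves $\Lambda(\theta)\ge0$ and \eqref{eq:barrier}, with $E_{V,\sigma}'(0)$ in place of $\Exc'[\theta^2]$.

\textbf{Step 4: the limit.} The relations $S^2\le S$ and $S(L_0+2K)S=L_0$ give \eqref{eq:y}, with $\ell(u)+\sigma\|u\|_\rho^2$ in place of $\ell(u)$. In particular $y$ is bounded in $\cQ_\rho$, and it does not depend on $\theta$ or $\omega$. Let $\sigma\to0$, and then let $V$ increase to a dense subspace, along subsequences for which $y$ converges weakly. By Proposition~\ref{prop:diff}, $E_{V,\sigma}'(0)\to\Exc'[\theta^2]$. The left sides of \eqref{eq:y} and \eqref{eq:barrier} are weakly lower semicontinuous, and the right sides converge.
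\end{proof}

\subsection{Closing of the gap}

The next statement holds for every two-electron molecule. Its constants do not depend on any norm of $v$.

\begin{proposition}\label{prop:gap}
Given $Z,T_*,a>0$, there is $\ell_*>0$ with the following property. Let the total nuclear charge be at most $Z$, and let $v\in\cA$ satisfy $T[\rho]\le T_*$ and $\mu(v)\le-\frac1{10}$. Suppose that some $u\in\cQ_\rho$ with $0\le u\le1$ has $\mathfrak m(u)\ge a$ and $\ell(u)\le\ell_*$. Then $g(v)\le4\res(v)/a$.
\end{proposition}

\begin{proof}
In this proof the constants $C$ depend only on $Z$ and $T_*$.

\textbf{Step 1: the Euler-Lagrange inequality.} Let $\theta\in C_c^\infty$ with $0\le\theta\le1$. The function $\eta=\theta^2-m_\theta/2$ satisfies $\int\rho\eta=0$, $\|\eta\|_\infty\le1$ and $\ell(\eta)\le4\ell(\theta)$. Hence $|\cE'[\eta]|\le\res(v)(1+\ell(\theta))$. The derivative of the kinetic energy in the direction $\theta^2$ is $\frac12\int\nabla\phi\cdot\nabla(\theta^2\phi)=T_\theta-\ell(\theta)$. Dropping the positive Hartree term, we obtain
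\[
T_\theta-\ell(\theta)+\int\vext\theta^2\rho+\Exc'[\theta^2]\le-\frac{m_\theta}{10}+\res(v)(1+\ell(\theta)).
\]
Set $\beta=\frac1{180}$ and $\omega=2\beta^2$, and define
\[
W=\Big(\frac2\omega U-\vext-\beta\Big)_+,\qquad \mathfrak h(\theta)=\frac14T_\theta-\int W\theta^2\rho .
\]
Since $\frac12\sqrt{m_\theta T_\theta}\le\frac34T_\theta+\frac1{12}m_\theta$ and $\frac1{10}-\frac1{12}=3\beta$, we have
\[
\Lambda(\theta)\le\Gamma(\theta):=\ell(\theta)+\res(v)(1+\ell(\theta))-\mathfrak h(\theta)-\beta m_\theta .
\]
By Lemma~\ref{lem:vxc}, for every $u\in\cQ_\rho$ and its associated $y$,
\begin{equation}\label{eq:EL}
\Gamma(\theta)\ge0,\qquad \int\theta^2\rho\,|\nabla(u-y)|^2\le16\,\langle u,y\rangle_\rho\,\Gamma(\theta).
\end{equation}
These inequalities extend to all $\theta\in\cQ_\rho$ with $0\le\theta\le1$. Indeed, cutting off and mollifying gives $\theta_n\in C_c^\infty$ with $0\le\theta_n\le1$ and $\theta_n\phi\to\theta\phi$ in $H^1$ and almost everywhere, and Fatou's lemma applies.

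The Hardy-Littlewood-Sobolev inequality gives $\|U\|_2\le C$. Since
\[
W\le\Big(\frac2\omega U-\frac\beta2\Big)_++\Big(|\vext|-\frac\beta2\Big)_+,
\]
we have $\|W\|_1+\|W\|_2\le C$. The form $\mathfrak h(\theta)$ is that of $-\frac18\Delta-W$ evaluated at $\theta\phi$. By the Cwikel-Lieb-Rozenblum bound \cite[Theorem XIII.12]{RS}, this operator has at most $C\int W^{3/2}$ negative eigenvalues. Let $n_*$ be an integer, depending only on $Z$ and $T_*$, that bounds their number.

\textbf{Step 2: the region of low density has little mass.} For $\delta>0$, take $\theta=\min\{1,\delta/\phi\}^{1/3}$. Then
\[
\ell(\theta)=\frac1{18}\int_{\phi>\delta}\theta^2|\nabla\phi|^2\le\frac14T_\theta,\qquad \ell(\theta)\le C,\qquad \theta^2\rho\le\delta^{2/3}(1+\rho).
\]
The inequality $\Gamma(\theta)\ge0$ therefore gives $\beta m_\theta\le\int W\theta^2\rho+C\res(v)$, and so
\begin{equation}\label{eq:tail}
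\rho(\{\phi\le\delta\})\le C\big(\delta^{2/3}+\res(v)\big).
\end{equation}

\textbf{Step 3: the charge variance is small.} Let $u\in\cQ_\rho$ satisfy $0\le u\le1$, $0<\ell(u)\le1$ and $\res(v)\le\ell(u)$. Let $y$ be given by Lemma~\ref{lem:vxc}. The function $u_\delta=u\min\{1,\phi/\delta\}$ belongs to $H^1(\R^3)$, with $\|\nabla u_\delta\|_2\le C/\delta$. By \eqref{eq:y},
\begin{gather*}
|\langle u_\delta,y\rangle_\rho|\le C\|\nabla u_\delta\|_2\,D(\rho y)^{1/2}\le C\delta^{-1}\ell(u)^{1/2},\\
|\langle u-u_\delta,y\rangle_\rho|\le\tfrac12\rho(\{\phi\le\delta\})+\tfrac12\langle u,y\rangle_\rho .
\end{gather*}
Choosing $\delta=\ell(u)^{3/10}$ and using \eqref{eq:tail}, we get
\begin{equation}\label{eq:variance}
\|y\|_\rho^2\le\langle u,y\rangle_\rho\le C\ell(u)^{1/5}.
\end{equation}

\textbf{Step 4: a better separating function.} Keep $u$ as in Step 3, and put $f=u-y$. By \eqref{eq:y}, $\ell(f)\le4\ell(u)$. Divide $[\frac14,\frac34]$ into $n_*+1$ equal intervals. For the $i$-th interval, let $\vartheta_i$ be the piecewise affine function that equals $1$ on its middle third and vanishes outside the interval. Set $\theta_i=\vartheta_i(f)\in\cQ_\rho$, so that $\ell(\theta_i)\le C\ell(u)$.

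For $i\neq j$ we have $\theta_i\theta_j=0$, hence also $\nabla(\theta_i\phi)\cdot\nabla(\theta_j\phi)=0$ almost everywhere. If all $\mathfrak h(\theta_i)$ were negative, $-\frac18\Delta-W$ would have $n_*+1$ negative eigenvalues. So $\mathfrak h(\theta_i)\ge0$ for some $i$, and then $\Gamma(\theta_i)\le C\ell(u)$. Let $[c_1,c_2]$ be the middle third of this interval. By \eqref{eq:EL} and \eqref{eq:variance},
\[
\int_{c_1\le f\le c_2}\rho\,|\nabla f|^2\le C\ell(u)^{6/5}.
\]
Define $u'=\min\{1,(f-c_1)_+/(c_2-c_1)\}$. Wherever $u\in\{0,1\}$ and $|y|\le\frac14$, we have $u'=u$. By \eqref{eq:variance} and Chebyshev's inequality,
\begin{equation}\label{eq:improve}
\ell(u')\le C_1\ell(u)^{6/5},\qquad \mathfrak m(u')\ge\mathfrak m(u)-C_1\ell(u)^{1/5},
\end{equation}
where $C_1$ depends only on $Z$ and $T_*$.

\textbf{Step 5: iteration.} Choose $\ell_*\le1$ with $C_1\ell_*^{1/5}\le\min\{\frac1{32},\frac a4\}$. Let $u_0$ be the function in the statement, and set $u_{n+1}=u_n'$ as long as $\ell(u_n)\ge\res(v)$. By \eqref{eq:improve} and induction,
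\[
\ell(u_n)\le32^{-n}\ell_*,\qquad \mathfrak m(u_n)\ge a-\frac a4\sum_{j<n}2^{-j}\ge\frac a2 .
\]
The spectral gap of $L_\rho$ is $g(v)$, so
\[
\ell(u_n)\ge g(v)\min_c\int\rho\,(u_n-c)^2\ge\frac{g(v)\,\mathfrak m(u_n)}2\ge\frac{a\,g(v)}4>0 .
\]
The iteration must therefore stop. At that index $a\,g(v)/4\le\ell(u_n)<\res(v)$.
\end{proof}

It remains to check the hypotheses of Proposition~\ref{prop:gap} for potentials of nearly minimal energy.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
We treat the two problems together, and write $I_R^\#$ for $I_R$ or $I_R^{\ev}$. For $\varepsilon_0\le1$ and large $|R|$, the potentials in the statement satisfy $T[\rho]\le T_*$ and $D(\rho)\le D_*$ with universal constants.

\textbf{The chemical potential.} Since $\cE[t\rho]-\frac12t^2D(\rho)$ is concave in $t$,
\begin{equation}\label{eq:concave}
\cE[t\rho]\le\cE[\rho]+2\mu(v)(t-1)+\tfrac12(t-1)^2D(\rho).
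\end{equation}
Fix $0<\delta\le\frac1{20}$ with $\delta D_*\le\frac1{10}$. We claim that
\[
I_R^\#(2-\delta)\ge I_R^\#(2)+\frac\delta8-o(1).
\]
In the even case this follows from \eqref{eq:loweven} and Theorem~\ref{thm:diss}. In the other case, one of the two charges realizing $I_\infty(2-\delta)$ in \eqref{eq:Iinf} is at most $1$. By part 1 of Lemma~\ref{lem:frac}, adding $\delta$ to it lowers the energy by at least $\delta/8$. This proves the claim. Now \eqref{eq:concave} with $t=1-\delta/2$ gives
\[
\mu(v)\le-\frac18+\frac{\varepsilon_0+o(1)}\delta+\frac1{80}.
\]
The right side is at most $-\frac1{10}$ if $\varepsilon_0\le\delta/100$ and $|R|$ is large.

\textbf{The separating function.} Since $I$ is continuous and $I_\infty(2)<I(2)$, there is $a\in(0,\frac14)$ such that $I(q)+I(2-q)\ge I_\infty(2)+a$ whenever $\min\{q,2-q\}\le2a$. Take $\varepsilon_0<a$. For large $|R|$, the charge $q_1$ of Lemma~\ref{lem:split} then lies in $[2a,2-2a]$. This follows from \eqref{eq:lowall} in the unconstrained case, and from \eqref{eq:loweven} in the even case. The function $u$ of that lemma satisfies $\mathfrak m(u)\ge a$ and $\ell(u)\le\ell_*$ for large $|R|$. Proposition~\ref{prop:gap} gives \eqref{eq:gapres}. As $g(v)>0$, the potential is not self-consistent.

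\textbf{Minimizing sequences.} Fix $|R|\ge R_0$, and suppose that a minimizing sequence has $g(v_n)\ge g_0>0$. Let $\eta$ be as in the definition of $\res(v_n)$. In the even case we may take $\eta$ even, since symmetrizing preserves $\cE'[\eta]$ and does not increase $\|\eta\|_\infty$ or $\ell(\eta)$. By Proposition~\ref{prop:diff},
\[
I_R^\#(2)\le\cE(v_n)+t\,\cE'[\eta]+Ct^2\qquad(|t|\le\tfrac12),
\]
with $C$ independent of $n$ and $\eta$. Hence $\res(v_n)\to0$, which contradicts \eqref{eq:gapres}. So the gap tends to zero along every minimizing sequence. In particular there is no minimizer.
\end{proof}

\begin{remark}[Solutions of higher energy]
Letting $t\to0$ in \eqref{eq:concave} gives $2\mu(v)\le\cE(v)+\frac12D(\rho)$. For the energy $-1$ and the density of two distant hydrogen atoms, the right side tends to $-\frac38$. Fix $a>0$. For large $|R|$, Proposition~\ref{prop:gap} excludes every self-consistent $v\in\cA$ that has $\cE(v)+\frac12D(\rho)\le-\frac15$ and at least $a$ electrons within distance $|R|/2$ of each proton. No minimality or symmetry is needed for this. Thus two separated hydrogen atoms are not described by a local minimum or a saddle point either.
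\end{remark}

\section{Conclusion}

The self-consistent phRPA energy is well defined as an infimum. It is finite for every molecule, it obeys stability of matter, and with the symmetries of H$_2$ imposed it dissociates that molecule correctly. The self-consistent potential, in contrast, does not exist for spin-restricted H$_2$ beyond a finite bond length. By \eqref{eq:gapres}, any iteration that stays near the lowest energy and drives the residual to zero also drives the Kohn-Sham gap to zero. Finite basis computations such as \cite{HRG,Caruso} are not in conflict with this, because they solve a restricted problem. At large bond length, however, there is no optimal local potential for them to approximate.

Several questions remain. We have not estimated $R_0$, and we have not shown that a minimizer exists at short bond lengths. Without inversion symmetry, we have not proved that the minimum in Theorem~\ref{thm:diss} is attained at $q=1$. Theorem~\ref{thm:non} does not cover spin-dependent potentials. Finally, we expect the gap to close in the same way for stretched covalent bonds with more electrons, but our proof uses that there is a single occupied spatial orbital.

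\appendix

\section{Notation}

\begin{center}
\begin{tabular}{ll}
$g(v)$ & Kohn-Sham gap\\
$D(n)$ & Coulomb energy $\iint n(r)n(r')/|r-r'|$\\
$\cE(v)$, $\cE[\rho]$ & Total phRPA energy of a potential, of a density\\
$\ell(f)$, $k(f)$ & Excitation energy and Coulomb energy of a mode $f$\\
$\sE(V)$ & Infimum of $\sum_j\fe(\ell(f_j),k(f_j))$ over orthonormal families in $V$\\
$\cQ_\rho$ & Form domain of $\frac12\int\rho|\nabla f|^2$ in $L^2(\rho)$\\
$\cA$ & Spin-independent admissible potentials for two electrons\\
$I$, $I_0$, $I_R$ & Lowest energy at given mass with one, no, or two protons\\
$\mathfrak m(u)$ & Smaller of the masses of $\{u=0\}$ and $\{u=1\}$\\
$\res(v)$, $\mu(v)$ & Residual of \eqref{eq:sc} and chemical potential
\end{tabular}
\end{center}

\section{Differentiability of the exchange-correlation energy}

\begin{proposition}\label{prop:diff}
Let $v\in\cA$, $\eta\in\R+C_c^\infty$ and $\rho_t=(1+t\eta)\rho$.
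\begin{enumerate}
\item The derivatives $\Exc'[\eta]$ and $\cE'[\eta]$ exist and are linear in $\eta$.
\item If $\|\eta\|_\infty\le1$, $\ell(\eta)\le1$ and $|t|\le\frac12$, then $|\cE[\rho_t]-\cE[\rho]-t\,\cE'[\eta]|\le Ct^2$. The constant depends only on an upper bound for $T[\rho]$ and a lower bound for $g(v)$.
\item Let $V_n\ni1$ be increasing finite-dimensional spaces with dense union in $\cQ_\rho$. Let $E_{V,\sigma}(t)$ be $\sE(V)$ for the density $\rho_t$, with $\sigma\|f\|_{\rho_t}^2$ added to the form $\ell$. Then
\[
\Exc'[\eta]=\lim_{n\to\infty}\lim_{\sigma\downarrow0}E_{V_n,\sigma}'(0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\|\eta\|_\infty\le1$. Let $V\ni1$ be finite-dimensional, and write $g=g(v)$.

\textbf{Step 1.} We show that $|E_{V,0}''(t)|\le C$ for $|t|\le\frac12$, uniformly in $V$. Since $\frac12\rho\le\rho_t\le\frac32\rho$, the form domains agree, the gap of $L_{\rho_t}$ is at least $g/3$, and $\|K\|_{\HS}$ stays bounded. The argument below uses only these facts and the bound on $\eta$, so it suffices to treat $t=0$.

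Let $A_t$ and $N_t$ represent $\frac12\int\rho_t|\nabla f|^2$ and $\int\rho_tf^2$ on $V\subset L^2(\rho)$, and let $J_t=J(1+t\eta)|_V$. All three are affine in $t$. By Lemma~\ref{lem:fd} and \eqref{eq:zero}, $E_{V,0}(t)$ is the sum of the smooth function $-D(\rho_t)/(2\int\rho_t)$ and the integral \eqref{eq:Ec} for
\[
\Pi_t(\omega)=J_t\mathcal R_t(\ii\omega)J_t^*,\qquad \mathcal R_t(z)=(A_t+zN_t)^{-1}+(A_t-zN_t)^{-1}.
\]
The spectrum of $A_0$ lies in $\{0\}\cup[g,\infty)$. If $z\ne0$ is imaginary, or if $|z|=g/2$, we can therefore write
\[
A_t+zN_t=(A_0+|z|)^{1/2}(X_0+tX_1)(A_0+|z|)^{1/2},\qquad\|X_0^{-1}\|\le3,\quad\|X_1\|\le1 .
\]
For these $z$, the operator $\mathcal R_t(z)$ and its first two $t$-derivatives at $t=0$ are bounded by $C/|z|$. For small real $t$, the only singularity of $(A_t+zN_t)^{-1}$ in $|z|\le g/2$ is a simple pole at zero, and it cancels in $\mathcal R_t$. Cauchy's formula then gives the bound $C/g$ for $|z|\le g/4$. Consequently
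\[
\big\|\partial_t^j\Pi_t(\omega)|_{t=0}\big\|_{\HS}\le\frac{C\|K\|_{\HS}}{g+\omega},\qquad j=0,1,2 .
\]
The claim follows by integrating
\[
\big|\partial_t^2\tr(\log(1+\Pi_t)-\Pi_t)\big|\le\|\partial_t\Pi_t\|_{\HS}^2+\|\Pi_t\|_{\HS}\|\partial_t^2\Pi_t\|_{\HS}.
\]

\textbf{Step 2.} The functions $E_{V_n,0}(t)$ converge pointwise to $\Exc[\rho_t]$. By Step 1, the limit has a Lipschitz derivative, and the derivatives converge. Each $E_{V_n,0}'(0)$ is linear in $\eta$, so $\Exc'[\eta]$ is linear too. The external and Hartree energies are polynomials in $t$, and
\[
T[\rho_t]=T[\rho]+\frac t2\int\nabla\phi\cdot\nabla(\eta\phi)+\frac{t^2}8\int\frac{\rho|\nabla\eta|^2}{1+t\eta}.
\]
This proves parts 1 and 2.

\textbf{Step 3.} Fix $V$, and set $L_t=N_t^{-1}A_t$ and $K_t=N_t^{-1}J_t^*J_t$. By \eqref{eq:plasmon}, $2E_{V,\sigma}(t)$ is a function analytic in $(\sigma,t)$ plus the sum of the square roots of the eigenvalues of
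\[
(L_t+\sigma)(L_t+\sigma+2K_t).
\]
At $\sigma=0$ the second factor is positive definite and the first has a one-dimensional kernel. So zero is an algebraically simple eigenvalue, and the sum over the other eigenvalues is analytic near $(0,0)$. Taking the determinant shows that the small eigenvalue is $\sigma c(\sigma,t)$, with $c$ analytic and positive. The $t$-derivative of its square root is $O(\sqrt\sigma)$. Hence $E_{V,\sigma}'(0)\to E_{V,0}'(0)$, which proves part 3.
\end{proof}

\end{document}
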